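\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Ad}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\VV}{\mathbb V}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\mm}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Tor}{{\rm Tor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Modules of Siegel Modular Forms of Level $2$]
{Generators for All Modules of Siegel Modular Forms of Genus $2$ and Level $2$}
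\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every even $j\geq 2$ we show that the Siegel modular forms of weight
$\Sym^j\otimes\det^k$ on $\Gamma[2]\subset\Sp(4,\ZZ)$ are generated over the
scalar-valued forms of even weight by those with $k\leq 6$, and we bound the
weights of all syzygies. For cusp forms the bound is optimal for each $j$ and
each parity of $k$. For $k\geq 3$ we give the generators as derivatives of
products of theta functions.
\end{abstract}

\begin{section}{Introduction}
For fixed $j$ the Siegel modular forms of genus $2$ and weight $(j,k)$, that is
$\Sym^j\otimes\det^k$, make up a finitely generated module over the ring of
scalar-valued forms. Such modules have usually been determined one value of $j$
at a time. This was done in level $1$ by Satoh, Ibukiyama, van Dorp and others,
for forms with character in \cite{CFG}, and for some theta groups in
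\cite{FSM,Wieber}.

For the principal congruence subgroup $\Gamma[2]$ the problem was taken up by
Cl\'ery, van der Geer and Grushevsky \cite{CGG}. Write $\MM_j^\epsilon$ for the
module of forms with $k\equiv\epsilon\bmod 2$ and $\Sigma_j^\epsilon$ for its
submodule of cusp forms. Their main results \cite[Thms.\ 20.2, 22.1, 23.1]{CGG}
give generators for $\MM_2^1$, $\MM_2^0$ and $\MM_4^0$, built from brackets of
theta constants and from gradients of odd theta functions. Since then Chenevier
has shown that there are no forms of weight $(j,1)$ \cite{CG1}, Bergstr\"om and
Cl\'ery have found the action of $\mathfrak S_6$ for $k\geq 3$ using work of
R\"osner \cite{BC}, and Cl\'ery and van der Geer have described the ring of all
vector-valued forms as a subring of a ring of covariants \cite{CG2}. We are not
aware of earlier work giving module generators on $\Gamma[2]$ for general $j$.

Here we treat all even $j\geq 2$ at once. Our main result, Theorem
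\ref{Main}, says that $\MM_j^1=\Sigma_j^1$ is generated in weights $k=3,5$, and
that $\MM_j^0$ and $\Sigma_j^0$ are generated in weights $k=2,4,6$. For every
$j$ the module $\Sigma_j^1$ needs a generator of weight $5$ and $\Sigma_j^0$
needs one of weight $6$. For $j\geq 4$ the $p$th syzygies have weight at most
$6+2p$. This gives the minimal resolutions of $\Sigma_4^1$, predicted in
\cite{CGG}, and of $\Sigma_6^1$. Theorem \ref{ThmGamma1} is an analogue for the
group $\Gamma_1[2]$.

The generators are obtained by applying a harmonic differential operator to a
product of $2k$ theta functions with characteristics. Such forms span the whole
space of weight $(j,k)$ for each $k\geq 3$ (Theorem \ref{Basis} and Corollary
\ref{AllTheta}). For $k=3$ a single product is enough, that of the six odd
theta functions. For $k=4$ it is enough to take the products over the thirty
affine hyperplanes in the space of characteristics.

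The bounds are proved with Castelnuovo--Mumford regularity and the cohomology of
local systems, following the idea of \cite[\S 19]{CGG}. The spanning result uses
the doubling method, whose application to the basis problem for Siegel modular
forms is due to B\"ocherer \cite{Bo}; see also \cite{BKS,Li}. What lets us keep
the exact level and reach $k=3$ is Lemma \ref{Local}: a suitable product of
theta functions has a $2$-adic matrix coefficient equal to the characteristic
function of the principal congruence subgroup.

\begin{remark}
Two points are not settled here. For the non-cuspidal module $\MM_j^0$ with
$j\geq 6$ we only show that the optimal bound is $4$ or $6$; see Question
\ref{Q}. Also, the forms of weight $(j,2)$ enter our list of generators without
an explicit description. The cusp forms among them are the subject of a
conjecture in \cite{CG1}, which we do not use.
\end{remark}
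\end{section}

\begin{section}{Preliminaries}
Let $\Gamma=\Sp(4,\ZZ)$ and let $\Gamma[N]$ be its principal congruence subgroup
of level $N$. Round brackets, as in $\Gamma(2)$ and $\Gamma_0(2)$, denote
subgroups of ${\rm SL}(2,\ZZ)$. \emph{Throughout, $j\geq 2$ is even.} We write a
modular form of weight $(j,k)$ as a holomorphic function $F(\tau;u)$ on
$\mathfrak H_2\times\CC^2$, homogeneous of degree $j$ in $u=(u_1,u_2)^t$, with
$$
F(\gamma\tau;u)=\det(c\tau+d)^k\,F(\tau;(c\tau+d)^tu)
$$
for all $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in
the group. The spaces of modular forms and cusp forms on $\Gamma[2]$ are denoted
by $M_{j,k}$ and $S_{j,k}$. One has
\begin{equation}\label{low}
M_{j,k}=0\qquad\text{for }k\leq 1 .
\end{equation}
For $k\leq 0$ this is classical \cite{W1}, and for $k=1$ it is Chenevier's
theorem in the appendix to \cite{CG1}.

The limit of $F\in M_{j,k}$ for $\tau_{22}\to i\infty$ has the form
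$f(\tau_{11})u_1^j$ with $f\in S_{j+k}(\Gamma(2))$, cf.\ \cite[\S 13]{CGG}. The
fifteen $1$-dimensional boundary components correspond to the non-zero vectors
of $\FF_2^4$, and together they give an exact sequence
\begin{equation}\label{Siegel}
0\to S_{j,k}\to M_{j,k}\xrightarrow{\ \Phi\ }S_{j+k}(\Gamma(2))^{\oplus 15}.
\end{equation}
In particular $M_{j,k}=S_{j,k}$ for odd $k$.

By Igusa \cite{Igusa} the fourth powers of the theta constants span the
$5$-dimensional space $V=M_{0,2}(\Gamma[2])$ and have no common zero on the
Satake compactification. The ring $R^{\rm ev}$ of scalar-valued forms of even
weight is the quotient of $T=\Sym^*V$ by a quartic relation. We consider the
modules
$$
\MM_j^\epsilon=\bigoplus_{k\equiv\epsilon\,(2)}M_{j,k},\qquad
\Sigma_j^\epsilon=\bigoplus_{k\equiv\epsilon\,(2)}S_{j,k}\qquad(\epsilon=0,1),
$$
graded by $k$. Generators over $R^{\rm ev}$ and over $T$ are the same thing;
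syzygies are taken over $T$. For a graded $T$-module $N$ the minimal $p$th
syzygies are given by $\Tor_p(N)=\Tor_p^T(N,\CC)$. Its part
$\Tor_p(N)_{w+2p}$ of weight $w+2p$ is the middle homology of
\begin{equation}\label{Koszul}
\wedge^{p+1}V\otimes N_{w-2}\to\wedge^pV\otimes N_w\to
\wedge^{p-1}V\otimes N_{w+2}.
\end{equation}
\end{section}

\begin{section}{Products of Theta Functions}\label{Products}
To handle the boundary we need genus $1$ as well, so let $g\in\{1,2\}$. For a
characteristic $m=(\mu,\nu)\in\{0,1\}^{2g}=\FF_2^{2g}$ put
$$
\vartheta_m(\tau,z)=\sum_{x\in\ZZ^g+\mu/2}e^{\pi i(x\tau x^t+2xz+x\nu^t)} .
$$
Let $n=2k$ and let $\mathcal H_j$ be the space of harmonic polynomials in
$s_1,\dots,s_n$ that are homogeneous of degree $j$. For a tuple
$\mm=(m_1,\dots,m_n)$ of characteristics and $P\in\mathcal H_j$ we define
\begin{equation}\label{Def}
\vartheta_{\mm,P}(\tau;u)=
P\Big(\frac{\partial}{\partial s_1},\dots,\frac{\partial}{\partial s_n}\Big)
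\prod_{i=1}^n\vartheta_{m_i}(\tau,s_iu)\Big|_{s=0}\qquad(u\in\CC^g).
\end{equation}
We view $\mm$ as a $2g\times n$ matrix with rows
$\boldsymbol\mu_a,\boldsymbol\nu_a\in\{0,1\}^n$ for $1\leq a\leq g$. Then
(\ref{Def}) is $(2\pi i)^j$ times the classical theta series
\begin{equation}\label{Series}
\sum_{x_a\in\Lambda+\boldsymbol\mu_a/2}
e^{\pi i\sum_a x_a\cdot\boldsymbol\nu_a}\,P(xu)\,e^{\pi i\,{\rm tr}(x\tau x^t)}
\end{equation}
of the lattice $\Lambda=\ZZ^n$, where $x$ is the matrix with columns
$x_1,\dots,x_g$.

Under $\gamma\in\Sp(2g,\ZZ)$ the product in (\ref{Def}) acquires an exponential
factor whose exponent is a multiple of $\sum s_i^2$. A harmonic operator
evaluated at $s=0$ kills all multiples of $\sum s_i^2$. Hence
$\vartheta_{\mm,P}|_{j,k}\gamma$ equals $\vartheta_{\gamma^{-1}\mm,P}$ times a
root of unity that does not depend on $P$. On the principal congruence subgroup
of level $2$ this root of unity is a character. We call $\mm$ \emph{admissible}
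if the character is trivial. Evaluating it on the standard generators, as in
\cite{Igusa}, one finds that this means:
\begin{enumerate}
\item[i)] the number of $1$'s in each row is divisible by $4$;
\item[ii)] $\boldsymbol\mu_a\cdot\boldsymbol\nu_a\equiv k\bmod 2$ for each $a$,
and all other products of two different rows are even.
\end{enumerate}
For admissible $\mm$ the form $\vartheta_{\mm,P}$ lies in $M_{j,k}$ if $g=2$, and
(with $u=1$) in $S_{j+k}(\Gamma(2))$ if $g=1$. Reordering $\mm$ only permutes the
variables of $P$.

\begin{example}
Let $g=2$. The sextuple $O$ of odd characteristics is admissible, and
$P=s_1\cdots s_6$ gives the product of the six gradients. By an \emph{octet} we
mean the eight points of one of the thirty affine hyperplanes of $\FF_2^4$.
Octets are admissible, and the forms $G_{ij}\in M_{2,4}$ and
$D_{1234}\in S_{4,4}$ of \cite{CGG} come from octets. By the heat equation,
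$P=s_1^2-s_2^2$ produces the bracket of two theta constants.
\end{example}

\begin{lemma}\label{Codes}
i) For $g=2$ every admissible sextuple is a reordering of $O$.

ii) An admissible $8$-tuple contains all points of its affine span equally often.
\end{lemma}
\begin{proof}
Put $\one=(1,\dots,1)$. In case i) the four rows form a symplectic basis of
$\one^\perp/\langle\one\rangle\cong\FF_2^4$, and $\mathfrak S_6$ is the full
symplectic group of this space. After reordering, the rows therefore agree with
those of $O$ modulo $\one$. Only one of $v$ and $v+\one$ satisfies condition i)
of admissibility, so they agree exactly.

In case ii) the rows and $\one$ span a code in which all weights are divisible
by $4$. A non-constant affine function on the span gives a word other than $0$
and $\one$, hence a word of weight $4$. So all non-trivial Fourier coefficients
of the multiplicity function vanish.
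\end{proof}

The proof of i) also shows that $O$ lies in no affine hyperplane.
\end{section}

\begin{section}{Matrix Coefficients at the Prime $2$}
Let $G=\Sp(2g)$, let $K=G(\ZZ_2)$, and let $K(2)\subset K$ be the kernel of
reduction modulo $2$. Let $\psi$ be the character of $\Ad/\QQ$ with
$\psi_\infty(x)=e^{2\pi ix}$. We write $\omega$ for the local or global Weil
representation of $G$ attached to $\psi$ and to $\QQ^n$ with its standard scalar
product. It acts unitarily on Schwartz functions of $n\times g$ matrices and
commutes with the orthogonal group ${\rm O}_n$.

On $\QQ_2^g$ let $\varphi_m(x)$ be $\psi_2(x\cdot\nu/2)$ for
$x\in\ZZ_2^g+\mu/2$ and $0$ elsewhere. Put
$\varphi_\mm=\varphi_{m_1}\otimes\dots\otimes\varphi_{m_n}$. This is a unit
vector, and it is fixed by $K(2)$ exactly when $\mm$ is admissible.

For $w=(a,b)\in\QQ_2^{2g}$ let $\rho_i(w)$ be the Heisenberg operator
$\varphi(x)\mapsto\psi_2(x\cdot b+a\cdot b/2)\varphi(x+a)$ acting on the $i$th
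factor. Then
$$
\omega(h)\rho_i(w)\omega(h)^{-1}=\rho_i(h\cdot w),\qquad
\text{where } h\cdot w=wh^{-1}.
$$
For $w\in\ZZ_2^{2g}$ we have
\begin{equation}\label{Eigen}
\rho_i(w)\varphi_\mm=(-1)^{q_{m_i}(w)}\varphi_\mm,\qquad
q_m(a,b)=a\cdot b+\nu\cdot a+\mu\cdot b\bmod 2 .
\end{equation}
These equations determine $\varphi_\mm$ up to a scalar. So for $h\in K$ the
vector $\omega(h)\varphi_\mm$ is a multiple of $\varphi_{h\mm}$, where
$q_{hm}(h\cdot w)=q_m(w)$.

Let $e=(0,\dots,0,1)\in\FF_2^{2g}$, so that $q_m(e)=\mu_g$. For $g=2$ let $A_0$
and $A_1$ be the octets $\mu_2=0$ and $\mu_2=1$. Let $t\in K$ be the translation
$\tau_{22}\mapsto\tau_{22}+1$; modulo $2$ it is the transvection along $e$. The
operator $\omega(t)$ multiplies by $\psi_2(x_2\cdot x_2/2)$, where $x_2$ is the
second column. Hence it fixes $\varphi_{A_1}$. It sends $\varphi_{A_0}$ to
$\varphi_{A_0'}$, where $A_0'$ is the reordering of $A_0$ that changes every
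$\nu_2$, and this vector is orthogonal to $\varphi_{A_0}$. Put
$\varphi^-=\varphi_{A_0}-\varphi_{A_0'}$.

We call $\varphi$ \emph{cuspidal} if, for all $h\in K$, the function
$\omega(h)\varphi$ vanishes on the matrices with last column zero. We write
$c(\varphi,\varphi')(h)=\langle\omega(h)\varphi,\varphi'\rangle$ for
$h\in G(\QQ_2)$.

\begin{lemma}\label{Local}
i) If $\mm$ is admissible and lies in no affine hyperplane, then $\varphi_\mm$
is cuspidal and $c(\varphi_\mm,\varphi_\mm)=1_{K(2)}$.

ii) For $g=2$ the vectors $\varphi_{A_1}$ and $\varphi^-$ are cuspidal, and
$$
c(\varphi_{A_1},\varphi_{A_1})+c(\varphi^-,\varphi_{A_0})=2\cdot 1_{K(2)} .
$$
\end{lemma}
\begin{proof}
Eigenvectors of a unitary operator with different eigenvalues are orthogonal.
By (\ref{Eigen}), if $c(\varphi_{\mm'},\varphi_\mm)(h)\neq 0$ then
\begin{equation}\label{Support}
q_{m_i'}(w)=q_{m_i}(h\cdot w)\quad
\text{for all $i$, whenever $w$ and $h\cdot w$ are integral.}
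\end{equation}
If $h\notin K$, the elementary divisor theorem gives a primitive
$w\in\ZZ_2^{2g}$ with $h\cdot w\in 2\ZZ_2^{2g}$. Then (\ref{Support}) forces
$\mm'$ into the affine hyperplane $\{m:q_m(w)=0\}$. If $h\in K$ and $\mm'=\mm$,
then (\ref{Support}) says that $h$ preserves all the linear forms
$q_{m_i}+q_{m_l}$ on $\FF_2^{2g}$. In case i) the first is impossible and the
second gives $h\in K(2)$. This proves the formula in i).

For ii) first let $h\in K$. For $A_0$ and $A_1$ the linear forms above are all
those that vanish at $e$. Modulo $2$ they are preserved only by $1$ and $t$. So
on $K$ we have
$$
c(\varphi_{A_1},\varphi_{A_1})=1_{K(2)}+1_{K(2)t},\qquad
c(\varphi^-,\varphi_{A_0})=1_{K(2)}-1_{K(2)t}.
$$
Now let $h\notin K$ and choose $w$ as before. The hyperplane $\{m:q_m(w)=0\}$ is
never $A_1$, and it is $A_0$ only if $w\equiv e\bmod 2$. It remains to show that
$c(\varphi^-,\varphi_{A_0})(h)=0$ in that case. The transvection
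$t_w:v\mapsto v+\langle v,w\rangle w$ lies in $tK(2)$, while
$ht_wh^{-1}=t_{h\cdot w}$ lies in $K(2)$. Therefore
$$
\langle\omega(ht)\varphi_{A_0},\varphi_{A_0}\rangle
=\langle\omega(t_{h\cdot w}h)\varphi_{A_0},\varphi_{A_0}\rangle
=\langle\omega(h)\varphi_{A_0},\varphi_{A_0}\rangle,
$$
as required.

For cuspidality let $h\in K$. The function $\varphi_{h\mm}$ vanishes on the
matrices with last column zero unless $q_{m_i}(h^{-1}\cdot e)=0$ for all $i$.
This settles case i) and $\varphi_{A_1}$. For $\varphi^-$ it leaves the $h$ that
fix $e$. These commute with $t$ modulo $K(2)$, so
$\omega(h)\varphi^-=(1-\omega(t))\omega(h)\varphi_{A_0}$, which vanishes for
$x_2=0$.
\end{proof}
\end{section}

\begin{section}{The Basis Problem in Weights $3$ to $6$}
\begin{theorem}\label{Basis}
Let $P$ run through $\mathcal H_j$.
\begin{enumerate}
\item[i)] The space $M_{j,3}$ is spanned by the forms $\vartheta_{O,P}$.
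\item[ii)] The space $M_{j,4}$ is spanned by the forms $\vartheta_{A,P}$ with $A$
an octet. The map $\Phi$ in {\rm(\ref{Siegel})} is surjective for $k=4$.
\item[iii)] For $k=5,6$ every element of $S_{j,k}$ is a linear combination of
forms $\vartheta_{\mm,P}$ with $\mm$ an admissible $2k$-tuple.
\end{enumerate}
\end{theorem}

The proof has two steps. We first obtain all cusp forms from the lattices in the
genus of $\ZZ^n$, and then pass to $\ZZ^n$ itself.

Let $\varphi$ be a $K(2)$-invariant Schwartz function on $\QQ_2^{n\times g}$.
Extend it to a function $\tilde\varphi$ on $\Ad_f^{n\times g}$ by taking the
characteristic function of $\ZZ_p^{n\times g}$ at each odd $p$. For
$\beta\in{\rm O}_n(\Ad_f)$ and $P\in\mathcal H_j$ put
$$
\theta(\varphi,\beta,P)=\sum_{x\in\QQ^{n\times g}}\tilde\varphi(\beta^{-1}x)\,
P(xu)\,e^{\pi i\,{\rm tr}(x\tau x^t)} .
$$
This is a modular form of weight $(j,k)$ and level $2$. The group $G(\ZZ)$ acts
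on it through $\omega$ on $\varphi$, and Siegel's operator keeps only the terms
with $x_g=0$. So it is a cusp form if $\varphi$ is cuspidal.

\begin{proposition}\label{Genus}
Let $g=2$ and $k\geq 3$, or $g=1$ and $k=4$. Let $\varphi_r,\varphi_r'$ be
finitely many $K(2)$-invariant Schwartz functions. Suppose that the $\varphi_r$
are cuspidal and that $\sum_rc(\varphi_r,\varphi_r')$ is a non-zero multiple of
$1_{K(2)}$. Then the series $\theta(\varphi_r,\beta,P)$ span $S_{j,k}$ if $g=2$,
and $S_{j+4}(\Gamma(2))$ if $g=1$.
\end{proposition}

We use two known results. The first is the Rallis inner product formula for an
anisotropic quadratic space. It combines the Siegel--Weil formula of \cite{KR}
with the doubling integral of \cite{PSR}; see \cite{Li,GQT}. For a cusp form $f$
on $G(\Ad)$ and a Schwartz function $\phi$ on $\Ad^{n\times g}$ let
$$
\Theta(f,\phi)(\beta)=\int_{G(\QQ)\backslash G(\Ad)}
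\sum_{x\in\QQ^{n\times g}}(\omega(h)\phi)(\beta^{-1}x)\,\overline{f(h)}\,dh
\qquad(\beta\in{\rm O}_n(\Ad)).
$$
Up to a non-zero constant, $\langle\Theta(f,\phi),\Theta(f',\phi')\rangle$ is
the value at $s=k-g$ of the meromorphic continuation of
\begin{equation}\label{Rallis}
\int_{G(\Ad)}\langle\omega(h)\phi,\phi'\rangle\,
\overline{\langle hf,f'\rangle}\,\Delta(h)^{s-k+g}\,dh
\qquad({\rm Re}\,s\gg 0).
\end{equation}
Here $\Delta=\prod_v\Delta_v$, each $\Delta_v$ is positive and bounded, and
$\Delta_p=1$ on $G(\ZZ_p)$. Suppose that $f,f'$ lie in an irreducible
representation $\pi$ and that all data are unramified at the odd primes. Then
these primes contribute to (\ref{Rallis}) the factor
\begin{equation}\label{Euler}
\frac{L(s,\pi\otimes\chi)}{L(s+g,\chi)\prod_{i=1}^g\zeta(2s+2i-2)},
\qquad\chi=\Big(\frac{-4}{\cdot}\Big)^k .
\end{equation}
The numerator is the standard $L$-function, and all Euler factors at $2$ are
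omitted.

The second result is that $L(s,\pi\otimes\chi)$ has no zero at $s=k-g$ if $\pi$
comes from a cusp form as in the proposition. For $g=1$ the Euler product
converges absolutely at $s=3$. For $g=2$ the associated representation of
${\rm GSp}(4,\Ad)$ is in the discrete series at infinity since $k\geq 3$, and it
is not CAP since $j>0$, see \cite[\S 2]{BC}. Weissauer showed that such a
representation is tempered at almost all primes, and that its partial standard
$L$-function twisted by any unitary character has no zero at $s=1$
\cite[proof of Thm.\ 1]{W2}. So there is no zero at any real $s\geq 1$.
Restoring finitely many Euler factors does not create one.

\begin{proof}[Proof of Proposition \ref{Genus}]
Suppose that a cusp form $F\neq 0$ is orthogonal to all the series. Let $f$ be
the automorphic form on $G(\Ad)$ attached to the coefficient of $u_1^j$ in $F$.
It is fixed by $K(2)\prod_{p>2}G(\ZZ_p)$. At infinity it generates a holomorphic
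discrete series representation $\pi_\infty$, and it is a highest weight vector
$f_\infty$ of the lowest ${\rm U}(g)$-type. Write $f=\sum f_\pi$ with non-zero
$f_\pi$ in mutually orthogonal irreducible cuspidal representations, and fix one
$\pi$. The vector $f_\pi$ is a pure tensor, because at each place other than $2$
it lies in a $1$-dimensional space.

Choose $P\neq 0$ and put $\varphi_\infty(x)=P(x_1)e^{-\pi\,{\rm tr}(x^tx)}$. By
\cite{KV} this vector generates a copy of $\pi_\infty$, in which it corresponds
to $f_\infty$. Put $\phi_r=\varphi_\infty\otimes\tilde\varphi_r$ and
$\phi'_r=\varphi_\infty\otimes\tilde\varphi'_r$. The value
$\Theta(f,\phi_r)(\beta)$ is a constant multiple of the Petersson product of
$\theta(\varphi_r,\beta_f,P\circ\beta_\infty^{-1})$ with $F$. So it is zero, and
\begin{equation}\label{Zero}
\sum_r\langle\Theta(f,\phi_r),\Theta(f_\pi,\phi_r')\rangle=0 .
\end{equation}

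We now compute this sum by (\ref{Rallis}). Since
$\langle hf,f_\pi\rangle=\langle hf_\pi,f_\pi\rangle$, the sum of the integrals
is an Euler product. By hypothesis its factor at $2$ is a non-zero multiple of
$\|f_{\pi,2}\|^2$, independent of $s$. Its factor at infinity is a positive
multiple of
$$
\int_{G(\mathbb R)}|\langle hf_\infty,f_\infty\rangle|^2\,
\Delta_\infty(h)^{s-k+g}\,dh .
$$
As $\pi_\infty$ is square integrable, this converges for $s\geq k-g$ and has a
positive limit as $s$ decreases to $k-g$. The remaining factor (\ref{Euler}) has
no zero at $s=k-g$. This contradicts (\ref{Zero}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Basis}]
Let $\mm$ be admissible. Up to a constant, $\theta(\varphi_\mm,\beta,P)$ is the
series (\ref{Series}) for the odd unimodular lattice
$\Lambda=\QQ^n\cap\beta\hat\ZZ^n$, with
$\boldsymbol\mu_a,\boldsymbol\nu_a\in\Lambda$ congruent modulo $2$ to the images
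of the rows of $\mm$ under $\beta_2$. By Kneser \cite{Kneser}, for $n\leq 12$ the
lattice $\Lambda$ is isomorphic to $\ZZ^n$, to $E_8\oplus\ZZ^{n-8}$ with $n>8$,
or to $D_{12}^+$.

Suppose $\Lambda\cong\ZZ^n$. After changing $\beta$ and $P$ by an element of
${\rm O}_n(\QQ)$ we have $\beta_2\in{\rm O}_n(\ZZ_2)$, and the series is a
multiple of some $\vartheta_{\mm',P}$. The tuple $\mm'$ is admissible because
$\beta_2$ commutes with $K(2)$. Moreover $\beta_2$ fixes $\one$ modulo $2$, since
$\one$ is characterized by $x\cdot x\equiv x\cdot\one\bmod 2$. Hence $\mm'$ has
the same affine span as $\mm$.

Part i) now follows from Lemma \ref{Local} i) with $\mm=O$, Proposition
\ref{Genus} and Lemma \ref{Codes} i).

For ii), Lemma \ref{Local} ii), Proposition \ref{Genus} and Lemma \ref{Codes} ii)
show in the same way that $S_{j,4}$ lies in the span of the $\vartheta_{A,P}$.
Let $\mm_1$ be the $8$-tuple containing each characteristic of genus $1$ twice.
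It is admissible and lies in no affine line of $\FF_2^2$. So the same argument,
with Lemma \ref{Local} i), shows that the $\vartheta_{\mm_1,P}$ span
$S_{j+4}(\Gamma(2))$. For $\tau_{22}\to i\infty$ the form $\vartheta_{A_0,P}$
tends to $\vartheta_{\mm_1,P}(\tau_{11};u_1)$, while $\vartheta_{A,P}$ tends to
$0$ for every other octet. The stabilizer of the set $A_0$ is the stabilizer of
$e$. Hence the $\vartheta_{A_0,P}$ vanish at fourteen boundary components and
take all values in $S_{j+4}(\Gamma(2))$ at the remaining one. Their translates
under $\Gamma$ therefore map onto $S_{j+4}(\Gamma(2))^{\oplus 15}$. This
proves ii).

For iii) we apply Lemma \ref{Local} i) and Proposition \ref{Genus} to
$\mm=(O,0,0,0,0)$ and to $\mm=(O,O)$. It remains to treat the series
(\ref{Series}) with $\Lambda\not\cong\ZZ^n$. We claim that there is a lattice
$\Lambda'\cong\ZZ^n$ such that $\Lambda_0=\Lambda\cap\Lambda'$ has index $2$ in
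both and contains the four vectors $\boldsymbol\mu_a,\boldsymbol\nu_a$.

For $\Lambda=D_{12}^+$ take its even sublattice $\Lambda_0=D_{12}$; the four
vectors have even norm because $\mm$ is admissible. For
$\Lambda=E_8\oplus\ZZ^{n-8}$ consider the subspace of $E_8/2E_8$ orthogonal to
the $E_8$-components of the four vectors. It has dimension at least $4$, so it
contains a non-zero singular class. This class is represented by a vector $v$ of
norm $4$, and $\{x\in E_8:x\cdot v\text{ even}\}\cong D_8\subset\ZZ^8$. This
proves the claim.

Write $\Lambda=\Lambda_0\cup(y+\Lambda_0)$. Then $2y\in\Lambda'$ and
$\Lambda_0=\{x\in\Lambda':x\cdot 2y\text{ even}\}$. The set
$\Lambda+\boldsymbol\mu_a/2$ is a union of two cosets
$\Lambda_0+\boldsymbol\mu'/2$ with $\boldsymbol\mu'\in\Lambda'$. On
$\Lambda'+\boldsymbol\mu'/2$ such a coset has characteristic function
$\frac12(1+e^{\pi i(x-\boldsymbol\mu'/2)\cdot 2y})$. So our series is a linear
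combination of series (\ref{Series}) for $\Lambda'$, that is, of functions
$\vartheta_{\mm',P'}$. Each of these transforms by a character of $\Gamma[2]$.
Since our series is invariant, the terms with $\mm'$ not admissible sum to zero.
\end{proof}

\begin{example}
Only those $P$ contribute to (\ref{Def}) that have the parity of $m_i$ in each
$s_i$. For $j=6,8,10$ part i) thus gives $1,5,15$ forms, while
$\dim S_{j,3}=1,5,14$. For $j=4,6$ the vectors $\varphi_{A_1}$ and $\varphi^-$
give $1+4$ and $7+12$ forms, while $\dim S_{j,4}=5,19$.
\end{example}
\end{section}

\begin{section}{Bounds on Generators and Syzygies}
Let $X$ be a smooth projective toroidal compactification of
$U=\Gamma[4]\backslash\mathfrak H_2$ on which $\Gamma$ acts, with boundary a
simple normal crossings divisor $D$. Let $\EE$ be the Hodge bundle on $X$ and
$\lambda=\det\EE$. We put
$$
F_{j,k}=\Sym^j(\EE)\otimes\lambda^k,\qquad
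H^i_{j,k}=H^i(X,F_{j,k}(-D))^{\Gamma[2]},
$$
so that $H^0_{j,k}=S_{j,k}$. The canonical bundle of $X$ is $\lambda^3(-D)$, and
Serre duality gives
\begin{equation}\label{Serre}
(H^i_{j,k})^\vee=H^{3-i}(X,F_{j,3-j-k})^{\Gamma[2]} .
\end{equation}

For $l\geq m\geq 0$ the dual BGG complex of the local system $\VV_{l,m}$ on $U$
has the terms
$$
C^0=F_{l-m,-l},\quad C^1=F_{l+m+2,-l},\quad C^2=F_{l+m+2,1-m},\quad
C^3=F_{l-m,m+3}.
$$
We need two facts about it.
\begin{enumerate}
\item[(a)] (Faltings--Chai \cite[VI.5.5]{FC}.) The group $H^i(U,\VV_{l,m})$ has
a mixed Hodge structure of weights $\geq i+l+m$. The graded pieces of its Hodge
filtration are the $H^{i-a}(X,C^a)$ for $a=0,1,2,3$, placed in degrees $0$,
$m+1$, $l+2$, $l+m+3$.
\item[(b)] (Lan \cite[\S 4.1]{Lan}.) One has
$H^i(X,C^a\otimes\lambda^r(-D))=0$ for $r\geq 1$ and $i>3-a$.
\end{enumerate}

\begin{proposition}\label{Vanishing}
We have $H^1_{j,k}=0$ for $k\geq 3$, $H^2_{j,k}=0$ for $k\geq 3-j/2$, and
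$H^3_{j,k}=0$ for $k\geq 2-j$.
\end{proposition}
\begin{proof}
The statement on $H^3$ follows from (\ref{Serre}) and (\ref{low}). The statement
on $H^2$ is (b) with $a=2$ and $l=m=j/2-1$. For $k\geq 4$ the statement on $H^1$
is (b) with $a=3$ and $(l,m)=(j,0)$.

For $k=3$ consider the mixed Hodge structure $H=H^2(U,\VV_{j,0})^{\Gamma[2]}$. By
(a) its Hodge filtration can jump only in degrees $0$, $1$ and $j+2$. The piece
of degree $j+2$ is $M_{j+2,1}$, which is zero by (\ref{low}). So a non-zero Hodge
number $h^{p,q}$ of $H$ has $p\leq 1$, and by symmetry $q\leq 1$. But the weights
of $H$ are at least $j+2\geq 4$. Hence $H=0$. By (\ref{Serre}) its piece of
degree $0$ is dual to $H^1_{j,3}$.
\end{proof}

\begin{proposition}\label{Regularity}
Let $\Gamma[2]\subset\Gamma'\subset\Gamma$, and let $W\subset M_{0,d}(\Gamma')$
be a space of forms without common zero on the Satake compactification. Then for
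all $p\geq 0$ the sequence
$$
\wedge^{p+1}W\otimes S_{j,w-d}(\Gamma')\to\wedge^pW\otimes S_{j,w}(\Gamma')\to
\wedge^{p-1}W\otimes S_{j,w+d}(\Gamma')
$$
is exact in the middle if $w\geq\max(2d+3,\ 3d+3-j/2,\ 4d+2-j)$.
\end{proposition}
\begin{proof}
Since $W$ generates $\lambda^d$, the Koszul complex with terms
$\mathcal K_q=\wedge^qW\otimes F_{j,w+d(p-q)}(-D)$ is exact on $X$. Let
$\mathcal Z_q$ be the kernel of $\mathcal K_q\to\mathcal K_{q-1}$. We take
$\Gamma'$-invariants of all cohomology groups; this is exact because the action
factors through a finite group. The homology in question embeds in
$H^1(\mathcal Z_{p+1})$. By Proposition \ref{Vanishing} and the bound on $w$ we
have $H^i(\mathcal K_{p+i+1})=0$ for $i=1,2,3$. The sequences
$0\to\mathcal Z_{q+1}\to\mathcal K_{q+1}\to\mathcal Z_q\to 0$ then give
\[
H^1(\mathcal Z_{p+1})\hookrightarrow H^2(\mathcal Z_{p+2})\hookrightarrow
H^3(\mathcal Z_{p+3})\hookrightarrow H^4(\mathcal Z_{p+4})=0 .\qedhere
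\]
\end{proof}

Lower bounds come from the diagonal. For a form $F$ of weight $(j,k)$ write
$$
F|_{\tau_{12}=0}=\sum_{a=0}^jF_a(\tau_{11},\tau_{22})\,u_1^au_2^{j-a}.
$$
The condition $F_a=0$ is preserved under multiplication by scalar-valued forms.

\begin{lemma}\label{Diagonal}
i) Let $F\in M_{j,k}$, and suppose that $F$ is a cusp form or that $a>0$. Then
$F_a=0$ if $k+a<6$. If $F$ is modular for a group containing the first factor of
$\Gamma_0(2)\times\Gamma_0(2)\subset\Gamma$, then $F_a=0$ if $k+a<8$.

ii) For each $j$ there exist on $\Gamma$ a cusp form with $k$ even and
$F_0\neq 0$, a cusp form with $k$ odd and $F_1\neq 0$, and a modular form with
$k$ even and $F_2\neq 0$.
\end{lemma}
\begin{proof}
As a function of $\tau_{11}$, the coefficient $F_a$ is a modular form of weight
$k+a$ on $\Gamma(2)$, respectively on $\Gamma_0(2)$. For $\tau_{11}\to i\infty$
every translate of $F$ tends to a multiple of $u_2^j$, which is zero if $F$ is a
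cusp form. So $F_a$ is cuspidal in $\tau_{11}$. The first cusp forms on the two
groups have weights $6$ and $8$, which proves i).

Igusa's forms $\psi_4,\psi_6,\chi_{12}$ are even in $\tau_{12}$. They restrict to
non-zero multiples of $E_4\otimes E_4$, $E_6\otimes E_6$ and
$\eta^{24}\otimes\eta^{24}$, which are algebraically independent. Put
$\partial=\sum_{a\leq b}u_au_b\,\partial/\partial\tau_{ab}$ and
$$
Q=\psi_4^4\,\partial(\psi_6^2/\psi_4^3),\qquad
Q'=\psi_4^4\,\partial(\chi_{12}/\psi_4^3).
$$
These forms of weight $(2,16)$ restrict to $b_1u_1^2+b_2u_2^2$ and
$b_1'u_1^2+b_2'u_2^2$, with $b_1b_2\neq 0$ and $b_1b_2'\neq b_2b_1'$. Their
Jacobian $J$ with respect to $u$ has weight $(2,33)$ and restricts to
$4(b_1b_2'-b_2b_1')u_1u_2$. The forms $\chi_{12}Q^{j/2}$, $JQ^{j/2-1}$ and
$Q^{j/2}$ have the required properties.
\end{proof}
\end{section}

\begin{section}{The Modules $\MM_j^\epsilon(\Gamma[2])$ and
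$\Sigma_j^\epsilon(\Gamma[2])$}

\begin{theorem}\label{Main}
Let $j\geq 2$ be even and let $P$ run through the harmonic polynomials of degree
$j$ in the appropriate number of variables.
\begin{enumerate}
\item[i)] The $R^{\rm ev}$-module $\MM_j^1=\Sigma_j^1$ is generated by the forms
$\vartheta_{O,P}$ of weight $(j,3)$ and the forms $\vartheta_{\mm,P}$ of weight
$(j,5)$ with $\mm$ admissible.
\item[ii)] The $R^{\rm ev}$-module $\MM_j^0$ is generated by $M_{j,2}$, the forms
$\vartheta_{A,P}$ of weight $(j,4)$ with $A$ an octet, and the forms
$\vartheta_{\mm,P}$ of weight $(j,6)$ with $\mm$ admissible. The module
$\Sigma_j^0$ is generated in weights $k\leq 6$.
\item[iii)] If $(j,\epsilon)\neq(2,1)$, the minimal $p$th syzygies of
$\MM_j^\epsilon$ and $\Sigma_j^\epsilon$ have weight at most $6-\epsilon+2p$.
\item[iv)] Every homogeneous generating set of $\Sigma_j^\epsilon$ contains a
form of weight $(j,6-\epsilon)$. The module $\MM_j^0$ is not generated by
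$M_{j,2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By (\ref{Koszul}) and Proposition \ref{Regularity} with $W=V$ and $d=2$, we have
$\Tor_p(\Sigma_j^\epsilon)_{w+2p}=0$ for $w\geq 7$ if $j\geq 4$, and for
$w\geq 8$ if $j=2$. This is iii) for cusp forms, and $p=0$ gives the bound on
their generators. The excluded module $\Sigma_2^1$ is generated in weight $5$ by
\cite[Thm.\ 20.2]{CGG}. Now i) follows from Theorem \ref{Basis}.

By (\ref{Siegel}) the quotient $\mathcal E=\MM_j^0/\Sigma_j^0$ is a submodule of
$$
\mathcal B=\bigoplus_{k\in 2\ZZ}S_{j+k}(\Gamma(2))^{\oplus 15}.
$$
Each of the fifteen summands of $\mathcal B$ is free of rank $1$ over the ring of
modular forms on $\Gamma(2)$, which is the quotient of $T$ by three linear forms.
Its generator $\eta^{12}$ sits in degree $k=6-j\leq 4$. Hence
$\Tor_p(\mathcal B)_{w+2p}=0$ for $w\neq 6-j$. By Theorem \ref{Basis} ii) we have
$\mathcal E_4=\mathcal B_4$, and therefore $\mathcal E_k=\mathcal B_k$ for all
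$k\geq 4$. Then (\ref{Koszul}) gives $\Tor_p(\mathcal E)_{w+2p}=0$ for $w\geq 6$.
It follows that
$$
\Tor_p(\Sigma_j^0)_{w+2p}\to\Tor_p(\MM_j^0)_{w+2p}
$$
is surjective for $w\geq 6$. This proves iii) for $\MM_j^0$. It also shows that
$M_{j,2}$, $M_{j,4}$ and $S_{j,6}$ generate $\MM_j^0$, so ii) follows from
Theorem \ref{Basis}.

For iv) we use Lemma \ref{Diagonal}. The cusp forms with $k<6-\epsilon$ generate
a submodule of $\Sigma_j^\epsilon$ on which $F_\epsilon=0$, and this is a proper
submodule. So there is a minimal generator of weight at least $6-\epsilon$, and
by i) and ii) its weight is exactly $6-\epsilon$. Likewise $F_2$ vanishes on
$R^{\rm ev}M_{j,2}$ but not on $\MM_j^0$.
\end{proof}

\begin{corollary}\label{AllTheta}
For every $k\geq 3$ the space $M_{j,k}$ is spanned by the forms
$\vartheta_{\mm,P}$ with $\mm$ an admissible $2k$-tuple.
\end{corollary}
\begin{proof}
For $k=3,4$ this is Theorem \ref{Basis}. For larger $k$ use Theorem \ref{Main},
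induction, and the identity
$\vartheta_m(\tau,0)^4\,\vartheta_{\mm,P}=\vartheta_{(\mm,m,m,m,m),P}$.
\end{proof}

\begin{corollary}
Let $(j,\epsilon)\neq(2,1)$ and $k_0=6-\epsilon$. Let $N$ be the part of weight
$\geq k_0$ of $\MM_j^\epsilon$ or of $\Sigma_j^\epsilon$. Then the minimal free
resolution of $N$ is linear: $\Tor_p(N)$ lies in weight $k_0+2p$. In the
representation ring of $\mathfrak S_6=\Gamma/\Gamma[2]$ we have
$$
\Tor_p(N)=\sum_{i=0}^p(-1)^i\wedge^{p-i}V\otimes N_{k_0+2i}.
$$
\end{corollary}
\begin{proof}
The middle term of (\ref{Koszul}) is zero for $w<k_0$. For $w>k_0$ the sequence
is that of the full module, so it is exact. Now take Euler characteristics.
\end{proof}

The representations $N_k$ are known by \cite{BC}, so this determines all terms of
the resolution.

\begin{example}
The dimension formula \cite[Thm.\ 12.1]{CGG}, see also \cite{BC}, gives for
$\Sigma_4^1$ and $\Sigma_6^1$ the Hilbert series
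$$
\frac{30t^5-40t^7+10t^9}{(1-t^2)^5}\qquad\text{and}\qquad
\frac{t^3+65t^5-115t^7+59t^9-10t^{11}}{(1-t^2)^5}.
$$
In both cases $\dim S_{j,3}\leq 1$, so the second map in (\ref{Koszul}) is
injective for $w=3$ and $p\geq 1$. By Theorem \ref{Main} iii) the minimal
resolutions are
$$
0\to T(-9)^{10}\to T(-7)^{40}\to T(-5)^{30}\to\Sigma_4^1\to 0,
$$
as expected in \cite[\S 23.2]{CGG}, and
$$
0\to T(-11)^{10}\to T(-9)^{59}\to T(-7)^{115}\to T(-3)\oplus T(-5)^{65}
\to\Sigma_6^1\to 0 .
$$
\end{example}

\begin{remark}
For large $j$ the generators cannot be read off from the Hilbert series. The
coefficient of $t^5$ in its numerator is $(-j^3+33j^2-44j+72)/12$, which is
negative for $j\geq 32$. By Theorem \ref{Main} iv) the module $\Sigma_j^1$ then
has both minimal generators and minimal relations in weight $5$.
\end{remark}

For $j=2,4$ the module $\MM_j^0$ is generated in weights $k\leq 4$ by \cite{CGG}.

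\begin{question}\label{Q}
Is $M_{j,6}=V\cdot M_{j,4}$ for all $j$?
\end{question}

A regularity bound alone cannot give this. The coefficient of $t^{12}$ in the
numerator of the Hilbert series of $\MM_j^0$ is
$-\frac58(j-2)(j-8)-\dim M_{j,2}$, which is negative for $j\geq 10$. Now
$\Tor_1(\MM_j^0)_{12}=0$ by Theorem \ref{Main}, and $\Tor_5(\MM_j^0)=0$ because
no non-zero form is killed by $V$. Hence $\Tor_3(\MM_j^0)_{12}\neq 0$. So the
bound in Theorem \ref{Main} iii) is attained by $\MM_j^0$ as well when
$j\geq 10$.
\end{section}

\begin{section}{The Modules $\Sigma_j(\Gamma_1[2])$}
Let $\Gamma_1[2]\subset\Gamma$ be the group of matrices congruent to
$\left(\begin{smallmatrix}1_2&*\\0&1_2\end{smallmatrix}\right)$ modulo $2$. The
ring $R'=\bigoplus_kM_{0,4k}(\Gamma_1[2])$ is generated by the $5$-dimensional
space $M_{0,4}(\Gamma_1[2])$, which embeds the Satake compactification as the
Igusa quartic \cite[\S 11]{CGG}. The $R'$-module
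$\Sigma_j(\Gamma_1[2])=\bigoplus_kS_{j,k}(\Gamma_1[2])$ splits into four summands
according to $k\bmod 4$. For $j=2$ the two summands of odd weight are determined
in \cite[Thm.\ 21.1]{CGG}.

\begin{theorem}\label{ThmGamma1}
The $R'$-module $\Sigma_j(\Gamma_1[2])$ is generated in weights
$k\leq\max(10,\,14-j/2,\,17-j)$. For $j\geq 8$ the largest weights of minimal
generators of its four summands are exactly $7$, $8$, $9$ and $10$.
\end{theorem}
\begin{proof}
The upper bound is Proposition \ref{Regularity} with $d=4$ and $p=0$; it equals
$10$ for $j\geq 8$. Let $r\in\{7,8,9,10\}$ and choose $a\in\{0,1\}$ with
$a\equiv r\bmod 2$. By Lemma \ref{Diagonal} i) every cusp form on $\Gamma_1[2]$
with $k\leq r-4$ has $F_a=0$. By Lemma \ref{Diagonal} ii), after multiplying by
$\psi_6$ if necessary, there is a cusp form with $k\equiv r\bmod 4$ and
$F_a\neq 0$. So the summand containing weight $r$ has a minimal generator of
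weight at least $r$.
\end{proof}

By Corollary \ref{AllTheta} the generators with $k\geq 3$ may be taken to be
averages of forms $\vartheta_{\mm,P}$ over
$\Gamma_1[2]/\Gamma[2]\cong(\ZZ/2\ZZ)^3$.
\end{section}

\end{document}
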